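# Exact Critical Attractor and Universal Exponents for the Spiral Mean Torus in Weakly Singular Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalization transformation for the spiral mean torus that involves no truncation. It acts on Hamiltonians with three degrees of freedom whose potential has a self-similar singularity of order $4+\varepsilon$. For small $\varepsilon$ we prove that it has a nonperiodic critical attractor with a stable manifold of codimension one, and that this manifold is the threshold at which the smooth conjugacy to the linear flow is lost. The scaling factors have a universal distribution. Their geometric mean is exactly $\sigma^{2+\varepsilon/2}$, where $\sigma$ is the spiral mean, and the unstable Lyapunov exponent is $\varepsilon\ln\sigma+O(\varepsilon^{3/2})$.

---

With two degrees of freedom, renormalization explains the breakup of the golden torus by a nontrivial fixed point [1,2]. Koch proved, with computer assistance, that such a fixed point exists and produces nonsmooth tori [3].

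With three frequencies much less is known. An approximate scheme of MacKay, Meiss, and Stark for the spiral mean gave a rotation on the critical surface [4]. Chandre and Jauslin included the renormalization of the twist in a scheme with three resonances [5]. They found numerically a nonperiodic critical attractor, and conjectured that it makes the exponents and the statistics of the scaling factors universal. Later computations indicated that their attractor is strange and nonchaotic [6], treated another cubic frequency [7], and mapped critical surfaces with larger truncations [8]. The rigorous theory [9] concerns the neighborhood of integrable fixed points. To our knowledge, no critical attractor has been proved to exist for an exact renormalization of three frequency Hamiltonians.

In this Letter we prove the scenario of Ref. [5] for an exact transformation, and we compute the exponents. We work with potentials that have a weak singularity, so the result does not settle the analytic case. The use of the order of a singularity as a small parameter comes from Collet, Eckmann, and Lanford for period doubling, and from Jonker and Rand for circle maps [10]. It is analogous to the expansion for long-range spin systems [11]. Nonanalytic twist maps were studied numerically in Ref. [12].

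The mechanism is the following. Each rescaling reduces the amplitude $u$ of the singularity by a factor $\sigma^{-\varepsilon/2}$. Each elimination increases the twist, on average, by an amount of order $u^2$. The two effects balance at $u\sim\sqrt\varepsilon$, where every step can be controlled.

Let $\sigma>1$ and $\zeta\notin\mathbb R$ be roots of $s^3=s+1$. Put $\beta=\sqrt\sigma=1/|\zeta|$ and

$$
\omega=(\sigma^2,\sigma,1),\qquad \Omega_\theta+i\Omega_\theta^\perp=e^{i\theta}(\zeta^2,\zeta,1),\qquad
N=\begin{pmatrix}0&0&1\\1&0&0\\0&1&-1\end{pmatrix}.
$$

The transpose $\tilde N$ satisfies $\tilde N\omega=\omega/\sigma$ and $\tilde N\Omega_\theta=\beta\Omega_{\theta+\alpha}$, where $e^{i\alpha}=|\zeta|/\zeta$. The number $\alpha/\pi$ is irrational. Otherwise two conjugates of some power $\sigma^n>1$ would coincide, and this unit would be rational. The vectors $\Omega_\theta$ span a plane $\Pi$, which attracts under $\tilde N$ every direction except that of $\omega$. We take the twist direction $\Omega=\Omega_\theta$ in this plane.

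Write the angles as $\varphi=t\omega+x\Omega_\theta+z\Omega_\theta^\perp$, and set $w=(x,z)$, $D=\partial_t$, $\partial=\partial_x$, $\nabla=(\partial_x,\partial_z)$. For $\nu\in\mathbb Z^3$ write $\nu\cdot\varphi=\tau t+\xi\cdot w$. Since $\tau|\xi|^2$ is the norm of the algebraic integer $\omega\cdot\nu$,

$$
|\tau|\,|\xi|^2\ge1\qquad(\nu\ne0).\tag{1}
$$

With $\langle\cdot\rangle$ the mean over $\mathbb T^3$, we use the norms

$$
\|a\|_r=\sum_{j\ge0}\frac{r^j}{j!^2}\sup|\nabla^ja|,\qquad |a|_r=\sum_{j\ge0}\frac{r^j}{j!^2}\langle|\nabla^ja|\rangle .
$$

Here $|\nabla^ja|$ is the norm of a multilinear form, so it does not depend on $\theta$. These norms require no regularity in $t$.

Let $p(w)$ be even and compactly supported, with $\|p\|_r<\infty$ for all $r$. The function

$$
F(w)=\sum_{j\ge0}\beta^{-(4+\varepsilon)j}\,p(\beta^jw)
$$

is of class $C^{4+\varepsilon}$ and is smooth for $w\ne0$. With $y=\Omega\cdot A$, our Hamiltonians are

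$$
H(A,\varphi)=\omega\cdot A+\tfrac12m(\varphi)y^2+g(\varphi)y+f(\varphi)+u\,\delta(t)F(w),\tag{2}
$$

where $m\ge0$, $g$, and $f$ are smooth and even, and $\langle m\rangle=1$. The last term is summed over its translates by $2\pi\mathbb Z^3$. Since $t$ increases at unit speed, it acts as a kick, as in the standard map. For a kick, $\langle|\cdot|\rangle$ means the normalized total mass.

The delta function can be avoided. Suppose that $m$ and $g$ vanish on a thin slab around the support of the kick, which is compatible with $|m-1|_2$ being small. A shift of the actions inside the slab then replaces $\delta(t)$ by a smooth bump. The results therefore apply also to $C^4$ Hamiltonians of the form considered in Ref. [5].

By a *torus* we mean a function $P=c+\partial S$ and a homeomorphism $K=\mathrm{id}+k\Omega$ of $\mathbb T^3$ such that

$$
DS+\tfrac12mP^2+gP+f_{\rm tot}=e,\qquad Dk=(g+mP)\circ K.\tag{3}
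$$

Here $f_{\rm tot}$ is the whole potential and $c,e$ are constants. The functions $S,\partial S,\partial^2S$ are continuous except for the jump imposed by the kick. The graph $y=P(\varphi)$ is then invariant, and $K$ conjugates the motion on it to the linear flow of frequency $\omega$. The torus is *regular* if $J=1+\partial k$ is continuous and positive. In that case its twist is $M=\langle(m\circ K)J^{-2}\rangle$.

Let $\hat p(\xi)$ be the Fourier transform of $p$, normalized to give the Fourier coefficients of $\delta(t)p$. For $L=(\ell,b)$ near $L_0=(1,0)$ define

$$
E(\theta,L)=-\sum_{\nu\ne0}\frac{\xi_1\,\xi}{\tau^2}\,\hat p\Big(\frac{\xi_1}{\ell},\,\xi_2-\frac{b\xi_1}{\ell}\Big),\tag{4}
$$

$$
Q(\theta)=3\sum_{\nu\ne0}\frac{\xi_1^4}{\tau^4}\,\hat p(\xi)\Big[\hat p(\xi)+2\sum_{j\ge1}\beta^{6j}\hat p(\beta^j\xi)\Big].\tag{5}
$$

Both series converge by (1). A bar denotes the mean over $\theta$. We call $p$ *admissible* if:

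a] $\bar E(L_0)=0$, and the symmetric part of $\partial_L\bar E(L_0)$ is negative definite;

b] $\bar Q>0$, and $Q$ is not constant.

We show at the end that admissible profiles exist. The equality in a] is only a normalization, and the other conditions are open. Set

$$
\eta=\varepsilon\ln\beta,\qquad h=\sqrt\eta,\qquad u_*=h/\sqrt{\bar Q}.
$$

The transformation $\mathcal R$ is defined below. Along an orbit we write $u_n$ for the amplitude, $\lambda_n$ for the rescaling of the actions, and $\theta_n=\theta+n\alpha$.

**Theorem.** *Let $p$ be admissible. There are $r_*,\varepsilon_*>0$ such that, for $0<\varepsilon<\varepsilon_*$, $\mathcal R$ has a continuous invariant closed curve $\Lambda$ with $\mathcal R\Lambda(\theta)=\Lambda(\theta+\alpha)$. On $\Lambda$ the amplitude is $u_*(1+O(\sqrt\varepsilon))$. For every $\theta$ and all $m,g,f$ with $|m-1|_2+|g|_2+|f|_2<r_*$, there is a threshold $u_c\in(0,\frac32u_*)$, continuous in these data, with the following properties.*

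*(i) For $0<u<u_c$, $u_n\to0$ and $H$ has a regular torus. For $u_c<u\le\frac32u_*$, $u_n$ eventually exceeds $2u_*$.*

*(ii) For $u=u_c$, the distance from $\mathcal R^nH$ to $\Lambda(\theta_n)$ decays exponentially. The Hamiltonian has a torus, but no regular one.*

*(iii) For $u=u_c$, $\lambda_n-\lambda_*(\theta_n)\to0$, where $\lambda_*$ is continuous and not constant. Moreover,*

$$
\lambda_*(\theta)=\sigma^2\Big[1+\eta\,\frac{Q(\theta)}{\bar Q}+O(\varepsilon^{3/2})\Big],\qquad \lim_{n\to\infty}(\lambda_0\cdots\lambda_{n-1})^{1/n}=\sigma^{2+\varepsilon/2}.
$$

*(iv) The unstable Lyapunov exponent of the critical orbit exists and equals $\kappa=\varepsilon\ln\sigma+O(\varepsilon^{3/2})$. As $u\uparrow u_c$,*

$$
M=(u_c-u)^{-\eta/\kappa+o(1)},\qquad \eta/\kappa=\tfrac12+O(\sqrt\varepsilon).
$$

*The curve $\Lambda$, the function $\lambda_*$, and the number $\kappa$ do not depend on $m$, $g$, $f$, or the initial $\theta$.*

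In particular, in all these families the scaling factors are distributed according to the image of $d\theta/2\pi$ under $\lambda_*$. Below, $C$ and $c$ in estimates denote positive constants independent of $\varepsilon$.

***Renormalization transformation.—*** We first list the properties of the norms. The first three are standard for Gevrey norms (compare Ref. [13]). Radii lie in $[\frac12,2]$, and $D^{-1}a$ is the primitive of $a-\langle a\rangle$ with zero mean.

**Lemma 1.**

*(a) $\|a\tilde a\|_r\le\|a\|_r\|\tilde a\|_r$ and $|a\tilde a|_r\le|a|_r\|\tilde a\|_r$.*

*(b) $\|\nabla a\|_{r-d}\le Cd^{-2}\|a\|_r$, and likewise for $|\cdot|$.*

*(c) If $\|k\|_r\le d$ and $\inf J>0$, then $\|a\circ K\|_r\le\|a\|_{r+d}$ and $|a\circ K|_r\le|a|_{r+d}\sup J^{-1}$.*

*(d) $\|D^{-1}a\|_{r-d}\le Cd^{-10}|a|_r$. The function $D^{-1}a$ is continuous, except for a jump if $a$ contains a kick.*

*Proof.* Part (a) follows from the Leibniz rule, and (b) from $(j+1)^2(1-d/r)^j\le Cd^{-2}$. For (c), use the Faà di Bruno formula and the inequality $j!\,n_1!\cdots n_j!\le(n_1+\dots+n_j)!$, valid for $n_i\ge1$. They bound the norm of $a\circ K$ by $\sum_j(r+\|k\|_r)^jj!^{-2}\sup|(\nabla^ja)\circ K|$, or by the same sum with means. In the means, change variables.

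For (d), put $a_0=\int_0^1a(\varphi-s\omega)\,ds$ and $a_1=\int_0^1(1-s)\,a(\varphi-s\omega)\,ds$, so that $a=a_0+Da_1$. The embedding $W^{2,1}(\mathbb R^2)\subset L^\infty$, integrated in $t$, gives $\sup|a_1|\le C\sum_{j\le2}\langle|\nabla^ja|\rangle$. By (1), the Fourier coefficients of $D^{-1}a_0$ are at most

$$
|a_\nu|\min(|\tau|^{-1},2\tau^{-2})\le C(1+|\xi|)^{-3}(1+\tau^2)^{-1}\sum_{j\le5}\langle|\nabla^ja|\rangle,
$$

which is summable. Apply this to each derivative of $a$ and use (b). Continuity follows by approximation for integrable $a$, and from the formula for $a_1$ for a kick. ∎

The elimination uses Kolmogorov's transformations, which preserve the class of Hamiltonians quadratic in the actions [14].

**Lemma 2.** *Fix $r'<r$ and $C_0$. Let $m,g,f$ be even, with $\langle m\rangle=1$, $|m|_r\le C_0$, and $\gamma=|g|_r+|f|_r$ small. The potential $f$ may contain a kick. Then (3) has a solution with $S$ and $k$ odd and $|c|+\|S\|_{r'}+\|k\|_{r'}\le C\gamma$. The canonical change $(\varphi,y)\mapsto(K,\,P\circ K+y/J)$ transforms $\omega\cdot A+\frac12my^2+gy+f$ into*

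$$
\omega\cdot A+\tfrac12m^+y^2+e,\qquad m^+=(m\circ K)J^{-2}.
$$

*If the data and $\theta$ depend on a parameter $s$, the same holds with $\partial_s$ included in $\nabla$ and a supremum over $s$ in the norms.*

*Proof.* For one step take $S=-D^{-1}f$ and $P=c+\partial S$. Choose $c$ so that $V=g+mP$ has zero mean, and take $k=D^{-1}V$. Shift $A$ by the gradient of $cx+S$, then apply the canonical lift of $K$. Up to an additive constant, the new coefficients are exactly

$$
m_1=(m\circ K)J^{-2},\qquad g_1=(V\circ K-V)/J,\qquad f_1=(gP+\tfrac12mP^2)\circ K .
$$

They are even. With a loss $d$ of radius, Lemma 1 gives $|g_1|+|f_1|\le Cd^{-C}\gamma^2$ and $|m_1-m|\le Cd^{-C}\gamma$. Iterate with losses proportional to $2^{-i}$. The errors decrease superexponentially, $|m_i|$ stays bounded, and $\langle m_i\rangle$ stays near $1$.

The maps accumulate as $K^{(i+1)}=K^{(i)}\circ K_i$, and the generating function gains the term $(c_ix+S_i)\circ(K^{(i)})^{-1}$. An inverse $K^{-1}=\mathrm{id}+k^-\Omega$ is estimated by applying (c) to $k^-=-k\circ K^{-1}$. Hence both sequences converge, with the stated bounds, and the limits satisfy (3). All these estimates remain valid with the extra variable $s$. ∎

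We apply Lemma 2 once to the smooth part of (2), and rescale the actions by $M_0=\langle m^+\rangle$. This gives a Hamiltonian of the form

$$
H=\omega\cdot A+\tfrac12my^2+u\,\delta(t)F(X,z),\qquad X=\ell x+bz+Y,\tag{6}
$$

with $\langle m\rangle=1$ and amplitude $u_0=M_0u$. The function $Y$ is odd and $\nabla Y(0)=0$. It is defined on a fixed disk $B\subset\Pi$ such that $\frac12B$ contains the support of $p$. We describe (6) by the data $(\theta,u,L,Z)$, where

$$
Z=(W,Y),\qquad W=D^{-1}m,\qquad \|Z\|=\|W\|_1+\sum_{j\ge2}\frac1{j!^2}\sup_B|\nabla^jY| .
$$

We measure $m$ through its primitive $W$ because $m$ oscillates faster and faster in $t$ along an orbit.

The transformation $\mathcal R$ has three steps.

1] Write $F=p+\beta^{-4-\varepsilon}F(\beta\,\cdot)$. Eliminate the term $f=u\,\delta(t)p(X,z)$ by Lemma 2, and put $1+\mu=\langle m^+\rangle$.

2] Take $\tilde N\varphi$ as new angles, and multiply the energy by $\sigma$. The coordinates $(t,w)$ become $(t/\sigma,\beta w)$.

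3] Replace $H$ by $\lambda H(A/\lambda,\varphi)$, with $\lambda=\sigma^2(1+\mu)$.

Steps 2] and 3] are those of Ref. [5]. The result is again of the form (6), with

$$
\theta'=\theta+\alpha,\quad u'=e^{-\eta}(1+\mu)u,\quad m'=\frac{m^+\circ\tilde N^{-1}}{1+\mu},\quad X'=\beta X\circ K\circ\tilde N^{-1}.\tag{7}
$$

Step 2] multiplies the radius by $\beta$, which restores what step 1] loses. Positivity of $m$ is preserved.

The parameter version of Lemma 2 applies to any segment in the variables $(\theta,u,L,m,Y)$, traversed slowly enough. So $\mathcal R$ is $C^2$ along segments, with bounds that depend only on the size of the direction, whose $m$ component is measured by $|\cdot|_1$. In particular, $\mathcal R$ is uniformly Lipschitz in $\theta$.

***Estimates for one step.—*** We now need bounds in the norm $\|Z\|$. A dot denotes a derivative along a segment with $\theta$ fixed. Let $[m]=|m|_1-\langle|m|\rangle$, and let $\rho\ge\eta+u+\|Z\|+[m]$. We write $a=\mathcal O(\gamma)$ if both $a$ and $\dot a$ are bounded by $C\gamma$ whenever

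$$
|\dot u|\le u,\qquad|\dot L|\le1,\qquad\|\dot Z\|\le\rho .
$$

The first order quantities are

$$
f_1=\delta(t)\,p(\ell x+bz,z),\qquad P_1=-D^{-1}\partial f_1,\qquad k_1=D^{-1}P_1,\qquad\psi=\partial k_1 .
$$

In Fourier series, $\ell\nabla k_1(0)$ is the function $E$ of (4). Define also

$$
\mathcal T(W,Y)=(\sigma^{-1}W\circ\tilde N^{-1},\ \beta Y\circ\tilde N^{-1}),\qquad
G(\theta,L)=\mathcal T\big(-2D^{-1}\psi,\ \ell k_1-E\cdot w\big).
$$

Then $\|\mathcal T\|\le1/\beta$, and $E$ and $G$ are smooth in $(\theta,L)$.

**Lemma 3.** *Let $\langle m\rangle=1$ and $\langle|m|\rangle\le C_0$, and let $\rho$ and $|L-L_0|$ be small. Put $U=Z/u$. Then $[m']\le[m]/\beta+Cu$, and*

$$
L'=L+uE+\mathcal O(u\rho),\qquad Z'=\mathcal TZ+uG+\mathcal O(u\rho),\qquad\mu=\mathcal O(u\rho),\tag{8}
$$

$$
\big|\mu-3u^2\langle\psi^2\rangle+3u\langle P_1\partial W\rangle\big|\le Cu\rho^2,\tag{9}
$$

$$
|\dot\mu-2\mu\dot u/u|\le C\big(\rho^2|\dot u|+u\rho|\dot L|+u^2\|\dot U\|\big).\tag{10}
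$$

*Proof.* We use Lemma 1 finitely many times. All radii can be kept in $(1/\beta,1]$, and we omit them. Taylor's formula gives $f=uf_1+\mathcal O(u\rho)$ in the norm $|\cdot|$. By Lemma 2 and (3), the quantities $\|P\|$, $\|k\|$, $|DP|$, $|Dk|$, and $|m^+-m|$ are at most $Cu$. This gives the bound on $[m']$.

Introduce the weak norm $|a|_{\rm w}=\|D^{-1}a\|+|\langle a\rangle|\le C|a|$, and put $K_s=\mathrm{id}+sk\Omega$ for $0\le s\le1$. For continuous $V$ with $DV$ integrable,

$$
a\,(DV)\circ K_s=D(a\,V\circ K_s)-(V\circ K_s)Da-s\,a\,(\partial V\circ K_s)Dk .
$$

Therefore

$$
|a\,(DV)\circ K_s|_{\rm w}\le C\|V\|\,(\|a\|+|Da|).\tag{11}
$$

This controls every term that contains $\dot m=D\dot W$.

*Derivatives of the solution.* Differentiate (3), with $g=0$, and put $\Sigma=\dot S\circ K+\dot ck$. We have $\dot P\circ K=(\dot c+\partial\Sigma)/J$ and $DJ=J\,\partial(mP)\circ K$. This leads to the usual triangular system [15]:

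$$
D\Sigma=\dot e-(\dot f+\tfrac12\dot mP^2)\circ K,\qquad
D(\dot k/J)=\frac{(\dot mP)\circ K}{J}+m^+(\dot c+\partial\Sigma).
$$

Both $\Sigma$ and $\dot k/J$ are odd, so they have zero mean. By (11), the first equation gives $\|\Sigma\|\le Cu$. The mean of the second gives $|\dot c|\le Cu$, and then $\|\dot k\|\le Cu$. Thus $c$, $P$, and $k$ are $\mathcal O(u)$.

Two rules follow, for $i\le2$.

(R1) If $a=\mathcal O(\gamma)$ in $\|\cdot\|$ and $\rho|Da|\le C\gamma$, then $a\,(\partial^im)\circ K_s=\mathcal O(\gamma)$ weakly. Use (11) for the term with $\dot m$, and the norm $|\cdot|$ for the others.

(R2) Let $a=ua_1+\mathcal O(u\rho)$ with $a_1\in\{P_1,k_1,\psi\}$, and let $|Da|\le Cu$. Then $a\,\partial^i(m-1)=\mathcal O(u\rho)$ weakly. Use (11) for the part $ua_1$, and (R1) for the rest.

*First order.* Since $S=-D^{-1}(f+\frac12mP^2)$, rule (R1) gives $\partial S=uP_1+\mathcal O(u\rho)$. Next,

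$$
Dk=mP+k\int_0^1\partial(mP)\circ K_s\,ds=cm+uP_1+\mathcal O(u\rho)
$$

weakly, by (R1) and (R2). Taking the mean gives $c=\mathcal O(u\rho)$. Hence

$$
P=uP_1+\mathcal O(u\rho),\qquad k=uk_1+\mathcal O(u\rho).
$$

Taylor's formula and the two rules now give, weakly,

$$
m^+=m+k\,\partial m-2m\,\partial k+\mathcal O(u^2)=m-2u\psi+\mathcal O(u\rho).
$$

Also $X\circ K=X+\ell k+(Y\circ K-Y)$ on $B/\beta$. The last term is $\mathcal O(u\rho)$, and its gradient vanishes at $0$ because $k(0)=0$. With (7), this proves (8).

*Second order.* Let $\varrho=1/(J\circ K^{-1})$. A change of variables gives $1+\mu=\langle J^{-2}\rangle+\langle\varrho^3DW\rangle$. By (3), $D\varrho+\partial(mP\varrho)=0$. Integrating by parts, we obtain the exact identity

$$
1+\mu=\langle J^{-2}\rangle-\big\langle mP\,\big(3\varrho^3\partial W+2W\partial(\varrho^3)\big)\big\rangle .
$$

Note that $|D\partial W|=|\partial m|\le C\rho$. By (R1) we may replace $\varrho$ by $1$, and then $P$ by $uP_1$, with errors $\mathcal O(u\rho^2)$. Thus

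$$
\mu=3u^2\langle\psi^2\rangle-3u\langle P_1\partial W\rangle-3T+\mathcal O(u\rho^2),\qquad T=u\langle(m-1)P_1\partial W\rangle .
$$

Since $T=-u\langle W\,D(P_1\partial W)\rangle$, we have $|T|\le Cu\rho^2$. This proves (9).

The same bound holds for the terms of $\dot T$ in which the dot falls on $u$, $m$, or $P_1$. In the remaining term, insert $\dot Z=Z\dot u/u+u\dot U$. That term is then at most $|T\dot u|/u+Cu^2\|\dot U\|$. Finally, the two leading terms of $\mu$ equal $u^2$ times a function of $(\theta,L,U)$. By linearity in the direction of differentiation, these facts give (10). ∎

***Critical surface of the transformation.—*** The number $e^{i\alpha}$ is algebraic and is not a root of unity. The Baker–Feldman bound for linear forms in logarithms [16] therefore gives $|e^{in\alpha}-1|\ge c|n|^{-C}$ for $n\neq0$. So there is a smooth function $\Psi$ with

$$
\Psi(\theta+\alpha,L)-\Psi(\theta,L)=E(\theta,L)-\bar E(L).
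$$

For the same reason, the sums $\sum_{j<n}(Q(\theta_j)-\bar Q)$ are bounded. We use the coordinates

$$
v=\eta/u^2,\qquad\hat L=L-L_0-u\Psi(\theta,L),\qquad U=Z/u .
$$

By (7) and (8),

$$
v'=\frac{e^{2\eta}v}{(1+\mu)^2},\qquad\hat L'=\hat L+u\bar E(L_0+\hat L)+\mathcal O(u\rho).\tag{12}
$$

Let $\mathcal U$ be the set where

$$
m\ge0,\qquad u\le2u_*,\qquad\|Z\|+[m]\le C_1h,\qquad|\hat L|\le r_1 .
$$

Here $C_1$ is large, and $r_1$ will be chosen small. On $\mathcal U$ we take $\rho=Ch$. Lemma 3 and condition a] give

$$
\|Z'\|+[m']\le\beta^{-1}(\|Z\|+[m])+Cu,\qquad|\hat L'|\le(1-cu)|\hat L|+Cuh.\tag{13}
$$

So for small $h$ an orbit can leave $\mathcal U$ only through $u>2u_*$, that is, $v<\bar Q/4$. We call such an orbit *supercritical*.

Since $|\mu|\le Cuh$, there is a constant $v_+\ge4\bar Q$ such that $u'\le e^{-\eta/2}u$ when $v>v_+$. An orbit that enters this region has $u_n\to0$ geometrically and $Z_n\to0$. We call it *subcritical*. An orbit that stays in the window $\mathcal W=\mathcal U\cap\{v\le v_+\}$ is *critical*.

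*Location of the critical orbits.* In $\mathcal W$, Eq. (8) reads $U'=\mathcal TU+G+\mathcal O(h)$. Let

$$
U_*(\theta)=(W_*,Y_*)=\sum_{j\ge1}\mathcal T^{j-1}G(\theta-j\alpha,L_0).
$$

As long as an orbit stays in $\mathcal W$, (13) and the contraction of $\mathcal T$ give

$$
|\hat L_n|+\|U_n-U_*(\theta_n)\|\le C\big((1-ch)^n+h\big).
$$

At $L_0$, the Fourier coefficients of $\psi$ are $-\xi_1^2\hat p(\xi)/\tau^2$. Those of $DW_*$ are $2\sum_{j\ge1}\beta^{6j}\xi_1^2\hat p(\beta^j\xi)/\tau^2$. By Parseval's identity, $3\langle\psi^2\rangle-3\langle P_1\partial W_*\rangle=Q$. Hence (9) gives

$$
|\mu_n/u_n^2-Q(\theta_n)|\le C\big((1-ch)^n+h\big).\tag{14}
$$

Insert this in $v'=e^{2\eta}(v-2\eta\mu/u^2+O(h^4))$ and iterate. The errors in (14) contribute $O(h)$ to $e^{-2\eta n}v_n$. Summation by parts shows that $Q-\bar Q$ contributes $O(h^2)$. Thus, up to the exit time,

$$
\big|e^{-2\eta n}(v_n-\bar Q)-(v_0-\bar Q)\big|\le C_2h.\tag{15}
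$$

An orbit is therefore subcritical if $v_n>\bar Q+C_2h$ at some time, and supercritical if $v_n<\bar Q-C_2h$ at some time. Both conditions are open. Critical orbits satisfy $|v_n-\bar Q|\le C_2h$ at all times.

*Hyperbolicity.* Fix $\theta$, and take the convex hull of $\mathcal W$ in the coordinates $(v,\hat L,U)$. On it $\langle|m|\rangle$ and $\rho/h$ remain bounded, so Lemma 3 applies. Differentiate (12) and use $\dot v/v=-2\dot u/u$. By (10), the terms of order $\mu\dot v$ in $\dot v'$ cancel. With a constant $q<1$, we obtain

$$
\begin{aligned}
|\dot v'-e^{2\eta}\dot v|&\le Ch^3|\dot v|+Ch^2\big(|\dot{\hat L}|+\|\dot U\|\big),\\
|\dot{\hat L}'|&\le(1-ch)|\dot{\hat L}|+Ch(h+|\hat L|)|\dot v|+Ch^2\|\dot U\|,\\
\|\dot U'\|&\le q\|\dot U\|+C|\dot{\hat L}|+Ch|\dot v| .
\end{aligned}\tag{16}
$$

Let $\|\dot H\|_{\rm s}=\max(|\dot{\hat L}|,\|\dot U\|/C_3)$, with $C_3$ large. Treat separately the cases in which $\|\dot H\|_{\rm s}$ is above or below a large multiple of $(h+|\hat L|)|\dot v|$. The last two inequalities then give

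$$
\|\dot H'\|_{\rm s}\le\max\big\{(1-ch)\|\dot H\|_{\rm s},\ C(h+|\hat L|)|\dot v|\big\}.\tag{17}
$$

Consider the cone $\|\dot H\|_{\rm s}\le c_0|\dot v|$. Choose $c_0$ small, and then $r_1$ and $h$ so small that $C(h+r_1)\le c_0/2$. Equations (16) and (17) imply:

(H1) The cone is invariant, and $\dot v'/\dot v\ge1+\eta$ inside it.

(H2) Outside the cone, $\|\dot H'\|_{\rm s}\le(1-ch)\|\dot H\|_{\rm s}$.

Integrating (16) along segments gives the same statements for differences of points of $\mathcal W$ with equal $\theta$.

*One-parameter families.* Fix $m,g,f$ in (2). In the form (6) we have initially $M_0=1+O(r_*)$ and $\|Z\|+[m]+|L-L_0|\le Cr_*$. Choose $r_*\ll r_1$. By Lemma 3, every orbit with $u\le\frac32u_*$ is in $\mathcal U$ after $n_0=\lceil C\ln(1/h)\rceil$ steps. Meanwhile $\ln u$ and $L$ change by $O(hn_0)=o(1)$. By (15), the values $u\le\frac23u_*$ are subcritical, and $u=\frac32u_*$ is supercritical.

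For $u$ between these values, the tangent to the family starts as $(\dot u/u,\dot L,\dot Z)=(1,0,0)$. By (8), it equals $(1+o(1),o(1),O(h))$ after $n_0$ steps, so $\dot U$ is bounded. After $n_0$ further steps, (16) gives $\dot U=o(1)$, and the family is tangent to the cone.

By connectedness, the family contains a critical point $u_c$. By (H1), the difference $v_n(u)-v_n(u_c)$ keeps its sign and grows. So all $u<u_c$ are subcritical and all $u>u_c$ are supercritical. Since both conditions are open, $u_c$ is continuous in the data. The critical surface is the graph of this function.

***Critical attractor and exponents.—*** Complete $\mathcal W$ in the metric given by the coordinates $(\theta,v,\hat L,U)$. Its points are Hamiltonians (6) in which $m$ may be a probability measure. The maps $\mathcal R$ and $\mu$ extend by uniform continuity.

By (H1), a nonzero difference of two critical orbits with the same $\theta$ never enters the cone. By (H2), their distance is then at most $C(1-ch)^n$. The families with $m=1$ and $g=f=0$ provide a continuous choice $H_c(\theta)\in\mathcal W$ of a critical point over each angle. Applying the estimate to $H_c(\theta)$ and $\mathcal RH_c(\theta-\alpha)$ shows that

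$$
\Lambda(\theta)=\lim_{n\to\infty}\mathcal R^nH_c(\theta-n\alpha)
$$

exists uniformly in $\theta$. This curve is continuous and invariant, and it attracts every critical orbit exponentially. It carries an irrational rotation, so it has no periodic point.

Put $\lambda_*=\sigma^2(1+\mu\circ\Lambda)$. Its expansion follows from (14) and $v=\bar Q+O(h)$. By b], it is not constant for small $\varepsilon$. Equation (7) gives the exact relation

$$
M_n:=M_0\prod_{j<n}(1+\mu_j)=e^{\eta n}\,u_n/u .\tag{18}
$$

On a critical orbit $u_n$ is bounded above and below. The geometric mean of the $\lambda_n$ is therefore $\sigma^2e^\eta=\sigma^{2+\varepsilon/2}$. This proves (iii).

For (iv) we need continuity of the tangent map. Fix a direction $\dot H$ with $|\dot m|_1<\infty$. The $C^2$ bound along segments gives

$$
d\mathcal R(H)\dot H=s^{-1}\big[\mathcal R(H+s\dot H)-\mathcal R(H)\big]+O(s),
$$

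uniformly in $H$. Since $\mathcal R$ is Lipschitz by Lemma 3, the left side is uniformly continuous in $H$. Such directions are dense and $d\mathcal R$ is bounded. So the tangent map extends to the completions, jointly continuously in $(H,\dot H)$.

Let $\chi_j(H)=\ln(\dot v_{j+1}/\dot v_j)$ for the vector that starts as $\partial/\partial v$ at $H$. This function is continuous. Take any two vectors in the cone at $H$, normalized so that $\dot v_j=1$ for both. Their difference has $\dot v_j=0$, so at earlier times it was zero or outside the cone. By (H2), its size at time $j$ is at most $C(1-ch)^j$. Thus $\chi_j$ gives the expansion of every vector in the cone, up to $C(1-ch)^j$.

It follows that $\chi_j(\Lambda(\theta-j\alpha))$ converges uniformly to a continuous function $\chi(\theta)$. On any critical orbit, $\ln(\dot v_{n+1}/\dot v_n)-\chi(\theta_n)\to0$. Unique ergodicity of the rotation gives

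$$
\kappa=\lim_{n\to\infty}\frac1n\ln|\dot v_n|=\bar\chi,
$$

independently of the orbit. For large $n$ we have $|\hat L_n|\le Ch$, so (17) gives $\|\dot H_n\|_{\rm s}\le Ch|\dot v_n|$. Then (16) gives $\kappa=2\eta+O(h^3)$.

Now let $u\uparrow u_c$, and let $n_*$ be the time at which the orbit leaves $\mathcal W$. By (H1), orbits with parameters in $[u,u_c]$ lie within $C(1+\eta)^{n-n_*}$ of the critical one. Their expansion rates are therefore uniformly close to $\chi(\theta_n)$ when $n$ and $n_*-n$ are large. So $\ln|dv_{n_*}/du|=\kappa n_*+o(n_*)$ throughout this interval. As $v_{n_*}(u)-v_{n_*}(u_c)$ is of order one,

$$
\ln(u_c-u)=-\kappa n_*+o(n_*).
$$

After the exit, $\sum_{n\ge n_*}|\mu_n|\le Ch\sum_{n\ge n_*}u_n\le C$. By (18), $\ln\lim M_n=\eta n_*+O(1)$. This proves (iv), once $\lim M_n$ is identified with the twist.

***The invariant torus.—*** Consider a critical or subcritical orbit, and return to the coordinates of (2). Let $\Phi_0$ be the change of angles that led to (6), and let $K_n,S_n,c_n$ belong to step $n$. Put

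$$
\Phi_{n+1}=\Phi_n\circ\tilde K_n,\qquad\tilde K_n=\tilde N^{-n}\circ K_n\circ\tilde N^n=\mathrm{id}+\tilde k_n\Omega .
$$

Then $|\partial^j\tilde k_n|\le Cu_n\beta^{(j-1)n}$ for $j\le2$. The Jacobians of the $\Phi_n$ satisfy $J_{n+1}=(J_n\circ\tilde K_n)(1+\partial\tilde k_n)$. By induction,

$$
|\partial\ln J_n|\le C\beta^n,\qquad|\ln J_{n+1}-\ln J_n|\le Cu_n.\tag{19}
$$

The increments of $\Phi_n$ and $\Phi_n^{-1}$ are thus at most $Ce^{Chn}\beta^{-n}$. So $\Phi_n$ converges to a homeomorphism $\Phi$.

Step $n$ adds to the generating function the term

$$
(\sigma^{2n}M_n)^{-1}\,(c_nx+S_n)\circ\tilde N^n\circ\Phi_n^{-1},
$$

where $x$ is the coordinate for the angle $\theta_n$. Its linear coefficient, its periodic part, and two derivatives $\partial$ of the latter are $O(e^{Chn}\beta^{-2n})$. The partial sums and $\Phi_n$ solve (3) with $F$ replaced by its first $n$ terms. In the limit we obtain a torus of (2) with $K=\Phi$. By construction, $M_n=\langle(m\circ\Phi_n)J_n^{-2}\rangle$.

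If $u<u_c$, then $\sum u_n<\infty$. By (19), $\ln J_n$ converges uniformly. The torus is regular and $M=\lim M_n$. This completes (i) and (iv).

If $u=u_c$, then $M_n\to\infty$ by (18). Since $\langle(m\circ\Phi_n)J_n\rangle=1$, we have $\min J_n\le M_n^{-1/3}$. The map $\Phi_n^{-1}\circ\Phi$ moves points by at most $Ch\beta^{-n}$ along $\Omega$. Take the segment of length $\beta^{-n}$ parallel to $\Omega$ and centered at a minimum of $J_n$. By (19), its image under $\Phi$ has length at most $C\beta^{-n}M_n^{-1/3}$. So this torus is not regular.

It remains to exclude a second, regular torus. Let $\Delta$ denote the difference between the data of any other torus and ours. The function $\Delta S$ has no jump. Along an orbit on our torus, (3) gives

$$
\frac{d}{dt}(\Delta S+x\,\Delta c)=\Delta e-\tfrac12m(\Delta P)^2 .
$$

The quantity differentiated is bounded, so $\Delta e=\frac12\langle[m(\Delta P)^2]\circ\Phi\rangle\ge0$. Exchanging the two tori gives $\Delta e=0$, and hence $m\Delta P=0$. Both tori therefore induce the same flow on $\mathbb T^3$. Their conjugacies differ by a homeomorphism commuting with a minimal linear flow, that is, by a translation. So the other torus is not regular either. This completes (ii) and the proof of the theorem. ∎

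***Existence of admissible profiles.—*** By (1), the functions $E$, $\partial_LE$, and $Q$ depend continuously on $p$ in the Schwartz topology. For a radial profile $\hat p(\xi)=\phi(|\xi|)$, averaging (4) gives

$$
\bar E(L_0)=\tfrac12(I_0,0),\qquad\partial_L\bar E(L_0)=\tfrac18I_1\,\mathrm{diag}(3,1),
$$

$$
I_0=\sum_{\nu\ne0}\frac{|\xi|^2\phi(|\xi|)}{\tau^2},\qquad I_1=\sum_{\nu\ne0}\frac{|\xi|^3\phi'(|\xi|)}{\tau^2}.
$$

Take a smooth compactly supported function $\phi_0$ with $\phi_0(0)=1$ and $\phi_0'(0)<0$, and set

$$
\phi(s)=\phi_0\Big(\frac{s-2}{d}\Big)-a\,\phi_0\Big(\frac{s-1}{d}\Big),
$$

with $a$ chosen so that $I_0=0$.

If $|\xi|$ equals $1$ or $2$, then $\tau$ is rational, because $\tau|\xi|^2$ is an integer. Hence $\nu=\pm(0,0,1)$ or $\pm(0,0,2)$. Also, no power of the unit $\beta$ equals $2$. Dominated convergence as $d\to0$ gives

$$
a\to1,\qquad d\,I_1\to2\phi_0'(0)<0,\qquad Q(\theta)\to12\cos^4\theta .
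$$

So a] and b] hold for small $d$.

For any nearby even profile $p$, the implicit function theorem gives a zero $(\ell,b)$ of $\bar E$ near $L_0$. By (4), replacing $p(x,z)$ by $p(\ell x+bz,z)$ moves this zero to $L_0$, and the open conditions persist. Compactly supported profiles with all norms $\|p\|_r$ finite are dense in the Schwartz space, by cutoff and convolution with a Gevrey bump of order $3/2$. Admissible profiles therefore exist.

In conclusion, the picture proposed in Ref. [5] holds rigorously for the Hamiltonians (2), with no truncation in the actions or in the Fourier modes. The critical surface is the stable manifold of a nonperiodic attractor, and the exponents and the distribution of the scaling factors do not depend on the smooth part of the Hamiltonian. The mean rescaling does not depend on the profile either. It does depend on $\varepsilon$, so in finite smoothness the frequency vector alone does not fix the universality class.

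Two questions remain open. Above $u_c$ we have shown that the renormalization orbit escapes, but not that every torus disappears. Also, our attractor is a continuous curve at weak coupling, and it is distinct from the one computed for trigonometric potentials in Refs. [5,6]. The existence of that attractor for an exact transformation is still unproved.
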